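\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\title{A short proof of stability in the Cauchy problem\\ for Ultrasound Modulated EIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ultrasound modulated electrical impedance tomography seeks a conductivity $\sigma$ from the power density $H=\sigma|\nabla u|^2$ of a potential $u$. Bal showed that $H$ and the Cauchy data of $u$ determine $\sigma$ stably on regions swept out by space-like surfaces.

We prove this theorem by applying the divergence theorem to one explicit vector field, with the potential itself as the time variable. The proof uses no Lorentzian geometry, no foliation and no result on hyperbolic equations. The constant is independent of the region, and the two solutions need not be close. The Dirichlet data are measured in $H^1$; an example shows that the $L^2$ norm in the original statement has to be corrected in this way.

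The same vector field gives Bal's global theorem for complex geometric optics illuminations, without induction over layers. In that theorem the original norms of the data suffice, and they even control $\sigma$ in $H^1$.
\end{abstract}

\section{Introduction}

Ultrasound modulated electrical impedance tomography (UMEIT) perturbs a conducting body by acoustic waves and records the effect on boundary currents. The outcome is a map of the electrical power dissipated inside the body, from which one wishes to recover the conductivity \cite{ABCTF,B}.

\paragraph{The inverse problem.}
Let $X\subset\Rm^n$, $n\geq2$, be a bounded domain with outward unit normal $\nu$. The conductivity $\sigma>0$, the potential $u$ and the data $(H,f,j)$ are related by
\begin{equation}\label{eq:model}
\nabla\cdot\sigma\nabla u=0,\quad H=\sigma|\nabla u|^2\quad\mbox{in }X,
\qquad u=f,\quad\partial_\nu u=j\quad\mbox{on }\partial X.
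\end{equation}
Where $\nabla u\neq0$, this is equivalent to the Cauchy problem for the $0$-Laplacian $\nabla\cdot(H|\nabla u|^{-2}\nabla u)=0$, which is hyperbolic in the direction $\widehat{\nabla u}=\nabla u/|\nabla u|$.

\paragraph{Earlier results.}
The main theorem of Bal \cite[Theorem 3.1]{B} gives uniqueness and Lipschitz stability on a region foliated by space-like surfaces. Its proof derives an exact linear equation for the difference of two nearby solutions and quotes the energy estimate for Lorentzian metrics from \cite[Section 2.8]{T}. It then compares the energy of the leaves with the Euclidean one and concludes with a Poincar\'e inequality. The comparison costs a factor $\theta^{-2}$, where $\theta$ measures how far the leaves are from being light-like. A global result for three power densities \cite[Theorem 4.5]{B} is deduced by iteration over thin layers.

With at least $n$ potentials there are explicit reconstructions \cite{BBMT,CFGK}. For three suitable power densities, the linearized problem is elliptic \cite{B2,KS}. For the single measurement \eqref{eq:model}, we know of no proof other than that of \cite{B}.

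\paragraph{The potential as a time variable.}
Our proof rests on two observations. First, the problem comes with a time function, namely $u$, whose gradient lies on the axis of the light cone. The weight $e^{-\lambda u}$ therefore controls the full Euclidean gradient on a region of any shape, and a foliation is not needed. Second, the equation for the difference $v$ of two solutions is needed only up to $O(|\nabla v|)$. It may then be written with the operator $(b\otimes b-I):\nabla^2$ for a single vector field $b$. For this operator, all the required positivity reduces to $2rs\leq r^2+s^2$.

Energy currents and exponential weights are classical \cite{F,H,T}, as is the treatment of differences of coefficients as lower-order terms. What we add is the choice of operator, multiplier and weight, which makes the whole proof a short computation.

\paragraph{A correction to the statement.}
The local estimate is printed in \cite{B} with the $L^2$ norm of the error in $f$. In that form it is false (Remark \ref{rem:norms}), and we prove it with the $H^1$ norm. The two forms coincide when both experiments use the same $f$. Remark \ref{rem:compare} compares the statements in detail.

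\medskip

Section \ref{sec:deriv} derives the inequality satisfied by $v$, and section \ref{sec:local} completes the proof of the main theorem. Section \ref{sec:global} is an application to the global theorem.

\section{Derivation of a differential inequality}\label{sec:deriv}

Let $(\sigma,u)$ and $(\tilde\sigma,\tilde u)$ solve \eqref{eq:model}. We write $v=\tilde u-u$, $\delta\sigma=\tilde\sigma-\sigma$, and similarly $\delta H$, $\delta f$, $\delta j$. On an open set $\cO\subset X$ we assume
\begin{equation}\label{eq:bounds}
\|(u,\tilde u)\|_{C^2(\overline\cO)}+\|(\sigma,\tilde\sigma)\|_{C^1(\overline\cO)}\leq M,
\qquad \sigma\geq M^{-1},\qquad|\nabla u|\geq M^{-1}.
\end{equation}
The notation $O(\cdot)$ refers to pointwise bounds with constants depending on $n$ and $M$. Set
\[
\cE=|v|+|\nabla v|+|\delta H|+|\nabla\delta H|,\qquad R=\sigma^{-1}\nabla\delta\sigma.
\]
The definition of $H$ gives
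\begin{equation}\label{eq:dsigma}
\delta H=|\nabla u|^2\delta\sigma+\tilde\sigma\,\nabla(u+\tilde u)\cdot\nabla v,
\qquad\mbox{so that}\quad\delta\sigma=O(\cE).
\end{equation}
Subtract the identities $\sigma\Delta u+\nabla u\cdot\nabla\sigma=0$ and $2\sigma\nabla^2u\,\nabla u+|\nabla u|^2\nabla\sigma=\nabla H$ from those for $(\tilde\sigma,\tilde u)$. Every term with a factor $\delta\sigma$ or $\nabla v$ is $O(\cE)$, and there remains
\begin{equation}\label{eq:system}
\Delta v+\nabla u\cdot R=O(\cE),\qquad 2\nabla^2v\,\nabla u+|\nabla u|^2R=O(\cE).
\end{equation}
Eliminating $R$ yields $2\widehat{\nabla u}\cdot\nabla^2v\,\widehat{\nabla u}-\Delta v=O(\cE)$. Since $\nabla^2v$ is bounded, we conclude that
\begin{equation}\label{eq:wave}
L_bv:=b\cdot\nabla^2v\,b-\Delta v=O(\cE)
\qquad\mbox{whenever}\quad b=\sqrt2\,\widehat{\nabla u}+O(|\nabla v|).
\end{equation}

\section{Local uniqueness and stability}\label{sec:local}

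Let $\cO$ have a piecewise smooth boundary $\partial\cO=\Sigma_1\cup\Sigma_2$ with outward unit normal $\nu$. This regularity serves only to apply the divergence theorem.

\subsection{A weighted inequality}

\begin{lemma}\label{lem:energy}
Let the vector field $b$ and the function $t$ be of class $C^1(\overline\cO)$, with
\[
b\cdot\nabla t-|\nabla t|\geq c>0\quad\mbox{in }\cO,\qquad b\cdot\nu\geq1\quad\mbox{on }\Sigma_2.
\]
There are $C$ and $\lambda_0$, depending only on $n$, $c$ and $\|b\|_{C^1}$, such that for all $\lambda\geq\lambda_0$ and $y\in C^2(\overline\cO)$,
\[
\lambda\int_\cO e^{-\lambda t}(y^2+|\nabla y|^2)\,dx
\leq C\int_\cO e^{-\lambda t}|L_by|^2dx+C\int_{\Sigma_1}e^{-\lambda t}(y^2+|\nabla y|^2)\,dS.
\]
\end{lemma}

\begin{proof}
Define
\[
W=y^2+|\nabla y|^2+(b\cdot\nabla y)^2,\qquad J=Wb-2(b\cdot\nabla y)\nabla y.
\]
Since $2|b\cdot\nabla y|\,|\nabla y|\leq W$, we have $|J-Wb|\leq W$. Hence $J\cdot\nabla t\geq cW$ in $\cO$ and $J\cdot\nu\geq0$ on $\Sigma_2$.

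In $\nabla\cdot J$ the two terms $\pm2\nabla y\cdot\nabla^2y\,b$ cancel. The other terms with second derivatives of $y$ add up to $2(b\cdot\nabla y)L_by$, and the rest is bounded by $CW$. Therefore
\[
\nabla\cdot(e^{-\lambda t}J)\leq e^{-\lambda t}\big(|L_by|^2+(C-c\lambda)W\big).
\]
Take $\lambda\geq2C/c$, integrate over $\cO$, and discard the nonnegative flux through $\Sigma_2$.
\end{proof}

\subsection{Uniqueness and stability}

Space-like surfaces may be defined from $u$ alone or, as in \cite{B}, from both solutions. Accordingly, we allow either of the choices
\begin{align}
t&=u,& b&=\sqrt2\,\widehat{\nabla u};\label{eq:b1}\\
t&=u+\tilde u,& b&=\frac{\nabla u+\nabla\tilde u}{\sqrt{2\nabla u\cdot\nabla\tilde u}},
\qquad\mbox{provided }\nabla u\cdot\nabla\tilde u\geq M^{-1}.\label{eq:b2}
\end{align}
For the first choice, $b\cdot\nu\geq1$ says that $\nu$ is within $45$ degrees of $\nabla u$. We denote by $\nabla_T$ the gradient along $\partial X$.

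\begin{theorem}[Local uniqueness and stability]\label{thm:local}
Assume \eqref{eq:bounds} and let $b$ be given by \eqref{eq:b1} or \eqref{eq:b2}. Suppose that $\Sigma_1\subset\partial X$ and that $b\cdot\nu\geq1$ on $\Sigma_2$. Then
\begin{multline}\label{eq:local}
\int_\cO\big(v^2+|\nabla v|^2+|\delta\sigma|^2\big)dx\\
\leq C\int_{\Sigma_1}\big(|\delta f|^2+|\nabla_T\delta f|^2+|\delta j|^2\big)dS
+C\int_\cO\big(|\delta H|^2+|\nabla\delta H|^2\big)dx,
\end{multline}
where $C$ depends only on $n$ and $M$. In particular, equal data imply $u=\tilde u$ and $\sigma=\tilde\sigma$ in $\cO$. If $\sigma=\tilde\sigma$ on $\Sigma_1$, the term $|\delta H|^2$ may be omitted.
\end{theorem}

\begin{proof}
For both choices, $b$ is a positive multiple of $\nabla t$, with $|b|\geq\sqrt2$ and $|\nabla t|\geq M^{-1}$. Thus Lemma \ref{lem:energy} applies to $y=v$ with $c=(\sqrt2-1)/M$. Moreover $b=\sqrt2\,\widehat{\nabla u}+O(|\nabla v|)$, so $|L_bv|^2\leq C\cE^2$ by \eqref{eq:wave}. Fix $\lambda=\lambda(n,M)$ so large that the left side absorbs the contribution of $v$ and $\nabla v$ to $\cE^2$. The weight is now bounded above and below, and $|\nabla v|^2=|\nabla_T\delta f|^2+|\delta j|^2$ on $\Sigma_1$. Together with \eqref{eq:dsigma}, this is \eqref{eq:local}.

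If $\sigma=\tilde\sigma$ on $\Sigma_1$, then $\delta H=O(|\nabla v|)$ there by \eqref{eq:dsigma}. Integrating
\[
\nabla\cdot\big(e^{-\lambda t}|\delta H|^2b\big)\leq e^{-\lambda t}\big(|\nabla\delta H|^2+(C-c\lambda)|\delta H|^2\big)
\]
for a large $\lambda$ bounds $\int_\cO|\delta H|^2dx$ by the other terms on the right of \eqref{eq:local}.
\end{proof}

\begin{remark}[The formulation in \cite{B}]\label{rem:compare}
In \cite[Theorem 3.1]{B} the solutions are smooth, $H$, $\tilde H$, $|\nabla u|$, $|\nabla\tilde u|$ are bounded above and below, and $u$, $\tilde u$ are so close that $\nabla u\cdot\nabla\tilde u$ has a positive lower bound. Hence \eqref{eq:bounds} holds and \eqref{eq:b2} is available. The constant there also depends on the derivatives in \eqref{eq:bounds}, through the coefficients of the linear equation.

A surface is called space-like in \cite{B} when
\[
(\nu\cdot\be)^2>\frac1{1+\beta^2},\qquad
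\be=\frac{\nabla u+\nabla\tilde u}{|\nabla u+\nabla\tilde u|},\qquad
\beta^2=\frac{|\nabla u|^2+|\nabla\tilde u|^2}{2\nabla u\cdot\nabla\tilde u}.
\]
The field \eqref{eq:b2} is $b=\sqrt{1+\beta^2}\,\be$, so this condition is exactly $|b\cdot\nu|>1$. The region $\cO$ in \cite{B} is swept out by such surfaces and lies between a part $\Sigma_1$ of $\partial X$ and the last leaf $\Sigma_2$. Orient the leaves in the direction of the sweep. By continuity, $b\cdot\nu$ has a fixed sign on each component of $\cO$. Replacing $(u,\tilde u)$ by $(-u,-\tilde u)$ reverses $b$ and changes no term of \eqref{eq:local}. We may therefore assume $b\cdot\nu>1$ on $\Sigma_2$, and Theorem \ref{thm:local} applies.

The first estimate in \cite{B} bounds the integral of an energy $E(dv)$, which is a quadratic form in $\nabla v$ with bounded coefficients. The second bounds the left side of \eqref{eq:local} with a constant $C\theta^{-2}$, where $0<\theta<1$. Both follow from \eqref{eq:local}, with no factor $\theta^{-2}$. Under the assumption of \cite[Section 2]{B} that $\sigma$ is known on $\partial X$, the right sides differ only by the term $\nabla_T\delta f$.
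\end{remark}

\begin{remark}[The norms of the data]\label{rem:norms}
The term $\nabla_T\delta f$ cannot be removed. Write $x=(x_1,x')$, let $\Sigma_1$ lie in $\{x_1=0\}$, and take $\cO=\{0<4x_1<1-|x'|^2\}$. Let $\sigma=1$, $u=x_1$ and
\[
\tilde u=x_1+\eps y,\qquad y=\cos kx_1\cos kx_2.
\]
For small $\eps$, define $\tilde\sigma$ by the transport equation $\nabla\tilde u\cdot\nabla\ln\tilde\sigma=-\Delta\tilde u$, with $\tilde\sigma=1$ on $\{x_1=0\}$. Then $\nabla\cdot\tilde\sigma\nabla\tilde u=0$, and $\tilde\sigma$ is smooth in $(x,\eps)$. Since $\Delta y=2\partial_1^2y$ and $\partial_1y=0$ on $\{x_1=0\}$, we find $\tilde\sigma=1-2\eps\partial_1y+O_k(\eps^2)$. Thus $\delta H=O_k(\eps^2)$ in $C^1$, $\delta j=0$ and $|\delta f|\leq\eps$, whereas $\|\nabla v\|_{L^2(\cO)}\geq ck\eps$ for large $k$. Letting $\eps\to0$ and then $k\to\infty$ contradicts the estimate without $\nabla_T\delta f$, although $M$ and $\theta^{-1}$ stay bounded.

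If $\sigma$ is not known on $\Sigma_1$, the term $|\delta H|^2$ is needed as well: take $u=\tilde u=x_1$ and two different constant conductivities.
\end{remark}

\begin{remark}[Annular domains]
In the geometry of \cite[Proposition 4.2]{B}, $u$ has no critical point and equals $0$ and $1$ on the two components of $\partial X$. Then $\nu=\widehat{\nabla u}$ on $\Sigma_2=\{u=1\}$, and Theorem \ref{thm:local} applies with \eqref{eq:b1} and $\cO=X$.
\end{remark}

\section{Global stability for the conductivity}\label{sec:global}

We now take the setting of \cite[Theorem 4.5]{B}. Let $X=(0,1)\times\{|x'|<a\}$ and $B_s=\{0\}\times\{|x'|<s\}$. Let $\tilde X\subset X$ be open, with closure in the cone $\{x_1+|x'|<a\}$. Assume that $\sigma,\tilde\sigma\geq M^{-1}$, and that $\sigma-1$ and $\tilde\sigma-1$ are supported in $[0,1]\times[-\frac12,\frac12]^{n-1}$ with norms at most $M$ in $H^{n/2+3+\eps}(\Rm^n)$, for some $\eps>0$.

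Illuminations belong to the space of traces on $\partial X$ of $C^{2,1/2}(\overline X)$. Given $(f_1,f_2)$, let $u_1,u_2$ be the potentials, and let $H_{11},H_{22},H_{12}$ be the power densities of $u_1$, $u_2$, $u_1+u_2$. The same objects for $\tilde\sigma$ and $(\tilde f_1,\tilde f_2)$ carry a tilde. The error in the data is
\[
D=\sum_{i=1}^2\big(\|\delta f_i\|_{L^2(B_a)}+\|\delta j_i\|_{L^2(B_a)}\big)+\sum_{i\leq j}\|\nabla\delta H_{ij}\|_{L^2(X)}.
\]

\begin{theorem}\label{thm:global}
There is a nonempty open set $\mathcal U_\sigma$ of pairs of illuminations, bounded in terms of $M$, $\eps$ and the geometry, with the following property. For $(f_1,f_2)\in\mathcal U_\sigma$ and every pair $(\tilde f_1,\tilde f_2)$ of norm at most $M'$,
\[
\|\sigma-\tilde\sigma\|_{H^1(\tilde X)}\leq CD,
\]
where $C$ depends only on $M$, $M'$, $\eps$ and the geometry. In particular, the data determine $\sigma$ on $\tilde X$.
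\end{theorem}

The estimate in \cite{B} has $L^2(\tilde X)$ on the left. If $(\tilde f_1,\tilde f_2)$ lies in $\mathcal U_\sigma$ or $\mathcal U_{\tilde\sigma}$, then $M'$ is controlled by the other parameters.

The proof occupies the next two subsections. The first gives uniqueness, and stability in the norms of \eqref{eq:local}. The illuminations and the use of two directions near $\be_1$ come from \cite{B}. We let the corresponding linear combinations vary smoothly with $x_1$, which removes the layers. The second subsection passes to the norms stated above.

\subsection{Complex geometric optics solutions and the energy estimate}

Choose $\mu>1$ and $s_0<s_1<a$ so that $\tilde X\subset\Omega_{s_0}$, where
\[
\Omega_s=\{x\in X:\ \mu x_1+|x'|<s\}.
\]
Define $\gamma\in(0,\frac\pi8)$ by $\arctan(1/\mu)=\frac\pi4-2\gamma$. Off the base $B_s$, the outward normal of $\Omega_s$ makes an angle at most $\frac\pi4-2\gamma$ with $\be_1$.

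\paragraph{The illuminations.}
We recall the solutions of Sylvester and Uhlmann \cite{SU}, in the periodic construction of H\"ahner \cite{Ha}; see also \cite{BU}. Let $\rho=k(i\be_1+\be_2)$ and $q=\Delta\sqrt\sigma/\sqrt\sigma$. The function $q$ has compact support and is bounded in $H^m$, where $m=\frac n2+1+\eps$. The function $U=\sigma^{-1/2}e^{\rho\cdot x}(1+\psi)$ solves $\nabla\cdot\sigma\nabla U=0$ if
\[
(\Delta+2\rho\cdot\nabla)\psi=q(1+\psi).
\]
On a large cube $(-\ell,\ell)^n$, use Fourier series with frequencies $\eta\in\frac\pi\ell(\mathbb Z^n+\frac12\be_2)$. The symbol on the left has imaginary part $2k\eta_2$, of modulus at least $k\pi/\ell$. Multiplication by $q$ is bounded on $H^m$, so for large $k$ a Neumann series gives a solution with $\|\psi\|_{C^1}\leq C\|\psi\|_{H^m}\leq C/k$.

Set $\xi^\pm(x)=\big(\cos(\pm\gamma-kx_1),\,\sin(\pm\gamma-kx_1)\big)$. For $(u_1,u_2)=(\operatorname{Im}U,\operatorname{Re}U)$ we obtain
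\[
F_\pm:=\xi_1^\pm\nabla u_1+\xi_2^\pm\nabla u_2
=k\sigma^{-1/2}e^{kx_2}\big(\cos\gamma\,\be_1\pm\sin\gamma\,\be_2+O(k^{-1})\big).
\]
Fix $k$ so large that $F_\pm$ is bounded away from zero and makes an angle less than $\gamma/4$ with $\cos\gamma\,\be_1\pm\sin\gamma\,\be_2$.

Interior Schauder estimates bound $U$ in $C^{2,1/2}(\overline X)$. The set $\overline{\Omega_{s_1}}$ meets $\partial X$ only inside its flat faces. Hence the maximum principle and the local Schauder estimates \cite[Chapter 6]{GT} bound the $C^2(\overline{\Omega_{s_1}})$ norm of any potential by a constant times the norm of its illumination. Let $\mathcal U_\sigma$ be a small ball about the trace of $(\operatorname{Im}U,\operatorname{Re}U)$. For illuminations in this ball, the properties of $F_\pm$ persist on $\Omega_{s_1}$, with $\gamma/2$ in place of $\gamma/4$. In particular, $\nabla u_1$ and $\nabla u_2$ are uniformly linearly independent there.

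\paragraph{The energy estimate.}
Let $V=(v_1,v_2)$ with $v_i=\tilde u_i-u_i$. From now on,
\[
\cE=|V|+|\nabla V|+\sum_{i\leq j}\big(|\delta H_{ij}|+|\nabla\delta H_{ij}|\big),\qquad N(s)=\|V\|_{H^1(\Omega_s)},
\]
and constants have the dependence stated in Theorem \ref{thm:global}. For a constant $\xi\in\Rm^2$, the potential $\xi_1u_1+\xi_2u_2$ has power density
\[
(\xi_1^2-\xi_1\xi_2)H_{11}+(\xi_2^2-\xi_1\xi_2)H_{22}+\xi_1\xi_2H_{12}.
\]
The bounds of section \ref{sec:deriv} are pointwise, so at each point we may use them with $\xi$ frozen at the value of $\xi^\pm$. This gives $\delta\sigma=O(\cE)$ and $\sum_i\xi_i^\pm L_{b_\pm}v_i=O(\cE)$, where $b_\pm=\sqrt2F_\pm/|F_\pm|$. By the product rule, $y_\pm=\xi^\pm\cdot V$ satisfies $L_{b_\pm}y_\pm=O(\cE)$. Since $|\det(\xi^+,\xi^-)|=\sin2\gamma$, the quantities $|V|+|\nabla V|$ and $\sum_\pm(|y_\pm|+|\nabla y_\pm|)$ are comparable.

The fields $b_\pm$ make an angle less than $2\gamma<\frac\pi4$ with $\be_1$. Thus Lemma \ref{lem:energy} applies on $\Omega_s$ with $t=x_1$ and $\Sigma_1=B_s$. Adding the inequalities for $y_+$ and $y_-$ and absorbing as before, we find, uniformly for $s_0\leq s\leq s_1$,
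\begin{equation}\label{eq:global1}
N(s)+\|\delta\sigma\|_{L^2(\Omega_s)}
\leq C\Big(D+\|\nabla_TV\|_{L^2(B_s)}+\sum_{i\leq j}\|\delta H_{ij}\|_{L^2(\Omega_s)}\Big).
\end{equation}

\subsection{Improvement of the norms}

We now remove the last two terms of \eqref{eq:global1} and estimate $\nabla\delta\sigma$. This is possible because $\delta\sigma$ and $\nabla\delta\sigma$ vanish for $x_1\in\{0,1\}$, and because the three measurements form an elliptic system, as observed for the linearization in \cite{B2,KS}.

\paragraph{The power densities.}
Fix $\varphi\in C_c^\infty(B_{s_0})$ with integral $1$. On the base, $\delta H=\nabla(u+\tilde u)\cdot\nabla v$ for each of the three measurements. Integrating the tangential derivatives of $v$ by parts gives $|\int\varphi\,\delta H\,dS|\leq CD$. The Poincar\'e inequality on the convex set $\Omega_{s_1}$ then yields
\begin{equation}\label{eq:H}
\|\delta H_{ij}\|_{L^2(\Omega_{s_1})}\leq CD.
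\end{equation}

\paragraph{The gradient of the conductivity.}
We claim that for $s_0\leq s<s'\leq s_1$,
\begin{equation}\label{eq:R}
\|R\|_{L^2(\Omega_s)}+\|\Delta V\|_{L^2(\Omega_s)}\leq\frac C{s'-s}\big(N(s')+D\big).
\end{equation}
Let $\bp,\bq$ be the Gram--Schmidt orthonormalization of $\nabla u_1,\nabla u_2$. They are combinations of these gradients with coefficients bounded in $C^1$. Let $P,Q$ be the same combinations of $\nabla^2v_1,\nabla^2v_2$. Apply \eqref{eq:system} with the frozen coefficients of $\bp$, $\bq$ and $\bp+\bq$. Up to errors $O(\cE)$, we get
\begin{equation}\label{eq:PQ}
\operatorname{tr}P=-R\cdot\bp,\quad\operatorname{tr}Q=-R\cdot\bq,\quad
P\bp=Q\bq=-\tfrac12R,\quad P\bq=-Q\bp.
\end{equation}
In particular $\bq\cdot P\bq=\frac12R\cdot\bp+O(\cE)$, as $Q$ is symmetric. Hence, up to errors $O(|R|\cE)$,
\begin{align*}
(R\cdot\bp)\operatorname{tr}P-R\cdot P\bp&=\tfrac12|R|^2-(R\cdot\bp)^2,\\
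(R\cdot\bq)\operatorname{tr}Q-R\cdot Q\bq&=\tfrac12|R|^2-(R\cdot\bq)^2,\\
2(R\cdot\bp)(\bq\cdot P\bq)-2(R\cdot\bq)(\bq\cdot P\bp)&=(R\cdot\bp)^2+(R\cdot\bq)^2.
\end{align*}
The right sides add up to $|R|^2$. Each left side is a combination, with coefficients bounded in $C^1$, of expressions
\[
\partial_i\delta\sigma\,\partial_jz-\partial_j\delta\sigma\,\partial_iz
=\partial_j(z\,\partial_i\delta\sigma)-\partial_i(z\,\partial_j\delta\sigma),
\]
where $z$ is an entry of $\nabla V$. Take a Lipschitz function $0\leq\chi\leq1$ equal to $1$ on $\Omega_s$ and to $0$ on $X\setminus\Omega_{s'}$, with $|\nabla\chi|\leq C/(s'-s)$. Multiply the sum by $\chi^2$ and integrate by parts. There are no boundary terms, and we obtain
\[
\|\chi R\|_{L^2}^2\leq\frac C{s'-s}\,\|\chi R\|_{L^2}\|\cE\|_{L^2(\Omega_{s'})}.
\]
With \eqref{eq:H}, this proves \eqref{eq:R}, because $\Delta V=O(|R|+\cE)$ by \eqref{eq:PQ}.

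\paragraph{The Dirichlet data.}
Let $y$ be of class $C^2$ with compact support in $\{x_1\geq0\}$, and let $\hat y(x_1,\eta)$ be its Fourier transform in $x'$. Integration by parts gives
\[
|\eta|\,\hat y(0,\eta)+\partial_1\hat y(0,\eta)=-\int_0^\infty e^{-|\eta|x_1}\widehat{\Delta y}(x_1,\eta)\,dx_1.
\]
For $K>0$, use this identity and the Cauchy--Schwarz inequality on $|\eta|\geq K$, and the trivial bound on $|\eta|<K$. With $L^2$ norms throughout, the result is
\begin{equation}\label{eq:trace}
\|\nabla_Ty(0,\cdot)\|\leq K\|y(0,\cdot)\|+\|\partial_1y(0,\cdot)\|+K^{-1/2}\|\Delta y\|.
\end{equation}

Given $s\in[s_0,s_1)$, put $d=(s_1-s)/4$ and $s'=s+2d$. Choose a smooth $\zeta$ equal to $1$ near $\overline{B_s}$ and to $0$ on $\{x_1>0\}\setminus\Omega_{s+d}$, with $|\nabla^r\zeta|\leq Cd^{-r}$ for $0\leq r\leq2$. Apply \eqref{eq:trace} to $y=\zeta v_i$. By \eqref{eq:global1}, \eqref{eq:H} and \eqref{eq:R},
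\[
N(s)\leq C(K+d^{-1})D+CK^{-1/2}d^{-2}\big(N(s')+D\big).
\]
Taking for $K$ a large multiple of $d^{-4}$ gives $N(s)\leq2^{-5}N(s')+Cd^{-4}D$.

We conclude by a standard absorption argument, as in \cite{GG}. Since $s_1-s=2(s_1-s')$, the finite number $G=\sup_{s_0\leq s<s_1}(s_1-s)^4N(s)$ satisfies $G\leq\frac12G+CD$. Therefore $N(\frac{s_0+s_1}2)\leq CD$. The bound $\delta\sigma=O(\cE)$, together with \eqref{eq:H} and \eqref{eq:R}, now gives $\|\delta\sigma\|_{H^1(\Omega_{s_0})}\leq CD$. This proves Theorem \ref{thm:global}.\qed

\end{document}
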